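# Primitivity Testing in Group Algebras via Folding and Pruning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a field, $F$ a free group, and $M\le N\le K[F]^m$ finitely generated modules. Seidel, Ernst-West and Puder gave algorithms that compute the algebraic closure of $M$ in $N$ and decide whether $M$ is a free factor of $N$. We solve these problems with $O(n^4)$ field operations, where $n$ is the size of the input. Over $\mathbb Q$, we show that primitivity testing is polynomial-time equivalent to arithmetic circuit identity testing.

We then turn to group algebras of hyperbolic surfaces. There we decide membership and projectivity, detect direct summands of free modules, and compute intersections, all with polynomially many field operations. Finally, we show that the group algebra of a closed orientable surface of genus at least two has indecomposable stably free modules of arbitrarily large rank. Over such an algebra, an element generating a direct summand need not be primitive.

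## 1 Introduction

By a theorem of Cohn and Lewin [Coh64, Lew69], submodules of free modules over a free group algebra $K[F]$ are free and have a well-defined rank. Many algorithmic questions about free groups therefore have linear counterparts. Rosenmann [Ros93] showed how to compute a basis of a finitely generated right ideal, and Seidel [Sei25] extended his method to a larger class of orders on $F$. Seidel, Ernst-West and Puder [SEP25] combined Rosenmann's algorithm with a duality to obtain a primitivity test.

For free groups, free factors can be detected in polynomial time [RVW07]. To our knowledge, no such bound was known for free group algebras. For surface group algebras, even the decidability of ideal membership is listed as open in [SEP25, Sec. 9]. This paper treats both problems by one method.

### 1.1 Extensions of Free Modules in Polynomial Time

We follow the terminology of [SEP25].

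**Definition 1.1.** Let $M\le N$ be finitely generated free modules.

1. An element of $N$ is *primitive* if it belongs to a basis of $N$.
2. $M$ is a *free factor* of $N$, written $M\le_*N$, if a basis of $M$ extends to a basis of $N$.
3. The extension is *algebraic*, written $M\le_{\rm alg}N$, if no proper free factor of $N$ contains $M$.

Over $K[F]$ there is a unique $L$ with $M\le_{\rm alg}L\le_*N$, called the *algebraic closure*. It is the common kernel of all homomorphisms $N\to K[F]$ that vanish on $M$ [SEP25, Thm. 2.6]. The main theorem of [SEP25] states that $L$ is computable. Our first result gives a polynomial bound.

**Theorem 1.2.** *Let $K$ be a field and $F$ a free group of finite rank. Given generators of $M\le N\le K[F]^m$ of total size $n$, one can compute with $O(n^4)$ field operations a basis of the algebraic closure $L$, and vectors extending it to a basis of $N$. All these vectors are supported on prefixes of the input words. Within the same bound one can decide whether $M\le_*N$, whether $M\le_{\rm alg}N$, and whether a given element of $N$ is primitive.*

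The implied constant is absolute. Over a finite field this is a deterministic polynomial-time algorithm. Over $\mathbb Q$ the coefficients may acquire exponentially many digits, and the next theorem determines what this costs.

**Theorem 1.3.** *Suppose $\operatorname{rk}F\ge2$. Primitivity testing in finitely generated right ideals of $\mathbb Q[F]$ is equivalent to arithmetic circuit identity testing under polynomial-time Turing reductions. In particular it lies in $\mathsf{BPP}$, and it lies in $\mathsf P$ if and only if identity testing does.*

### 1.2 Surface Group Algebras

Submodules of free modules over a surface group algebra need not be free. We define the *closure* of $M$ in $N$ by the common-kernel description above. A matrix is in *product form* if it is given as a product of explicitly written matrices, which are not multiplied out.

**Theorem 1.4.** *Let $G$ be the fundamental group of a closed surface of negative Euler characteristic, and let $M,N\le K[G]^m$ be given by finitely many generators. With polynomially many field operations one can:*

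1. *decide whether a given vector lies in $M$;*
2. *compute a finite presentation of $M$ and generators of $M\cap N$, in product form;*
3. *decide whether $M$ is projective, which is equivalent to being stably free;*
4. *if $M\le N$, compute the closure of $M$ in $N$ in product form, and decide whether $N/M$ is projective. For projective $N$, this decides whether $M$ is a direct summand.*

*If $K$ is computable and $M$ is free, a basis of $M$ can also be computed, with no bound claimed on the running time.*

This answers Questions 2(a), 2(c)(i) and 2(d) of [SEP25, Sec. 9]. The other two parts of Question 2 ask for tests of freeness and primitivity. Theorem 1.4 would supply both if stably free $K[G]$-modules were free. Avramidi [Avr22] and Avramidi–Delzant [AD26] proved that submodules of free modules are free when the number of generators is small relative to the injectivity radius. In general, however, the required statement is false.

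**Theorem 1.5.** *Let $G$ be the fundamental group of a closed orientable surface of genus $g\ge2$, and let $K$ be any field. For every $d\ge3$ there is a stably free $K[G]$-module $P$ of rank $(2g-2)d+1$ such that every nonzero homomorphism $P\to K[G]$ is injective. In particular, $P$ is indecomposable, is not free, and is isomorphic to a right ideal.*

Non-free stably free modules are known for the Klein bottle group [Art81]. We know of no earlier example for an orientable surface. Henneke and López-Álvarez [HL20] showed that $K[G]$ is a Sylvester domain if and only if its stably free modules are free, so for $g\ge 2$ it is not one. We do not obtain a general test for freeness or primitivity over surface group algebras; see Section 7.

### 1.3 Related Work

Our algorithms use a linear version of Stallings' foldings [Sta83]. Ideals generated on a finite subtree are studied in [EPS24], and leaf arguments in $K[F]$ appear in [HA90]. The tightness condition of Section 3 is akin to the one for polymatroids in [Sho26]. Section 5 linearizes the perimeter method of McCammond and Wise [MW05], which Schupp [Sch03] also applied to subgroups of surface groups.

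The modules of Theorem 1.5 are modelled on the Calogero–Moser description of ideals in the Weyl algebra [BW00] and in the quantum torus [BRT13]. The proof of that theorem combines an extremal-point argument in the style of Delzant [Del97] with point-pushing.

### 1.4 Paper Organization and Notation

Section 2 introduces linear graphs. Sections 3, 4, 5 and 6 prove Theorems 1.2, 1.3, 1.4 and 1.5, respectively. Section 6 can be read independently of the others.

Throughout, $G$ is a group with generators $x_1,\dots,x_r$, the set of letters is $S=\{x_i^{\pm1}\}$, and $\mathcal A=K[G]$. Modules are right modules. A vector of $\mathcal A^m$ is written as a sum of terms $\lambda e_iu$, with $\lambda\in K$ and $u$ a reduced word. The *size* of an input is $m$ plus the sum of $1+|u|$ over all its terms. Field operations include zero tests. All other bookkeeping takes polynomial time.

## 2 Linear Graphs and Folding

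**Definition 2.1.** A *linear graph* $W$ consists of a finite-dimensional vector space $V$ and subspaces $E_y\le V\oplus V$, for $y\in S$, such that $E_{y^{-1}}=\{(b,a):(a,b)\in E_y\}$. The elements of $E_y$ are called *edges*. The module $X(W)$ is generated by $V$, subject to the relations $ay=b$ for $(a,b)\in E_y$. The graph is *folded* if it has no edge $(0,b)$ with $b\neq0$.

Thus $X(W)$ is the cokernel of
$$\partial:C_1=\bigoplus_{i=1}^rE_{x_i}\otimes\mathcal A\longrightarrow C_0=V\otimes\mathcal A,\qquad \partial\big((a,b)\otimes\gamma\big)=a\otimes x_i\gamma-b\otimes\gamma .$$
For $(a,b)\in E_{x_i}$, we regard the reversed edge $(b,a)\otimes\gamma$ as $-(a,b)\otimes x_i^{-1}\gamma$. The formula for $\partial$ then holds for every letter.

Consider the Cayley graph whose edges join $\gamma$ to $x_i\gamma$. An element of $C_0$ is a finitely supported $V$-valued function on its vertices. An element of $C_1$ assigns a pair of vectors to finitely many of its edges, with one entry at each endpoint. If $W$ is folded, either entry determines the other.

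For a subspace $U\le V$, the *restriction* $W|_U$ has edge spaces $E_y\cap(U\oplus U)$. The *quotient* $W/U$ has as edge spaces the images of the $E_y$ in $(V/U)\oplus(V/U)$. Its module is the quotient of $X(W)$ by the submodule that $U$ generates. A *fold* replaces $W$ by $W/Kb$, where $(0,b)$ is a nonzero edge. It does not change the module.

Call $U$ *closed* if $(a,b)\in E_y$ and $a\in U$ imply $b\in U$. Equivalently, $W/U$ is folded. The smallest closed subspace $\overline U\supseteq U$ is obtained by repeatedly adjoining such vectors $b$. It generates the same submodule as $U$.

Given input vectors in $\mathcal A^m$ of size $n$, let $T$ consist of the $e_i$ and of all prefixes $e_iu$ of their terms. This is a forest with at most $n$ vertices. It defines a folded graph $W_T$ on $K^T$, with $E_y$ spanned by the pairs $(t,ty)$ of vertices of $T$. Eliminating leaves gives $X(W_T)=\mathcal A^m$. The input vectors are naturally elements of $K^T$.

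**Lemma 2.2.** *Suppose $G$ is free on $x_1,\dots,x_r$ and $W$ is folded.*

1. *If $z\in C_1$ and $\partial z\in V\otimes1$, then $z=0$. Hence $\partial$ is injective and $V$ embeds in $X(W)$.*
2. *If $U$ is closed, then $X(W|_U)$ maps isomorphically onto the submodule generated by $U$.*

*Proof.* Suppose $z\ne0$. The smallest subtree containing $1$ and the support of $z$ has a leaf $\gamma\ne1$, whose edge lies in that support. The entry of this edge at $\gamma$ is $\pm(\partial z)(\gamma)=0$. Since $W$ is folded, the other entry vanishes too, a contradiction.

For (2), the complexes $C_1\to C_0$ of $W|_U$, $W$ and $W/U$ form a short exact sequence. By (1), $\partial$ is injective for $W/U$. The snake lemma now shows that $X(W|_U)\to X(W)$ is injective. ∎

## 3 An Algorithm for the Algebraic Closure in Free Group Algebras

In this section $G=F$ is free on $x_1,\dots,x_r$. Let $D_y\le V$ be the space of first entries of the edges in $E_y$. Call $W$ *tight* if
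$$\sum_{y\ne x}D_y=V\qquad\text{for every }x\in S.$$
The next two lemmas show that a graph that is not tight can be made smaller, and that the module of a tight graph has no nonzero free summand.

**Lemma 3.1 (Pruning).** *Fix $x\in S$ and put $V'=\sum_{y\ne x}D_y$. Let $c_1,\dots,c_k\in V$ project to a basis of $V/(V'+D_x)$. Then the natural map*
$$X(W|_{V'})\oplus\mathcal A^k\to X(W),$$
*which sends the basis of $\mathcal A^k$ to the $c_j$, is an isomorphism.*

*Proof.* If $y\ne x^{\pm1}$, both entries of an edge in $E_y$ lie in $V'$. The second entry of an edge in $E_x$ lies in $D_{x^{-1}}\le V'$. Let $(a_i,b_i)$ be a basis of a complement to $E_x\cap(V'\oplus V')$ in $E_x$. The $a_i$ then project to a basis of $(V'+D_x)/V'$, so
$$V=V'\oplus\operatorname{span}(a_i)\oplus\operatorname{span}(c_j).$$
The relations of $X(W)$ are those of $X(W|_{V'})$ together with $a_i=b_ix^{-1}$. The latter simply eliminate the generators $a_i$. ∎

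**Lemma 3.2.** *If $W$ is tight, then $\operatorname{Hom}(X(W),\mathcal A)=0$.*

*Proof.* Suppose $\varphi:X(W)\to\mathcal A$ is nonzero. In the tree with edges $\{\gamma,\gamma y\}$, let $\Delta$ be the smallest subtree containing the supports of all elements of $\varphi(V)$. It is finite and nonempty, so it has a vertex $\gamma$ of degree at most one. Let $\lambda(v)$ be the coefficient of $\gamma$ in $\varphi(v)$. By minimality of $\Delta$, the functional $\lambda$ is nonzero.

Choose $x$ such that $\gamma y\notin\Delta$ for all $y\ne x$. For such a $y$ and $(a,b)\in E_y$, we have $\varphi(a)y=\varphi(b)$. Hence $\lambda(a)$ is the coefficient of $\gamma y$ in $\varphi(b)$, which is zero. So $\lambda$ vanishes on $\sum_{y\ne x}D_y=V$, a contradiction. ∎

> **Algorithm 1: Prune**
>
> **Input:** A linear graph $W$.
>
> **Output:** A subspace $V_\infty$ with $W|_{V_\infty}$ tight, and a list $\mathbf c$ of vectors such that $X(W)$ is the direct sum of $X(W|_{V_\infty})$ and the free module on $\mathbf c$.
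>
> 1. While $V'=\sum_{y\ne x}D_y$ is a proper subspace for some $x$, append the vectors $c_j$ of Lemma 3.1 to $\mathbf c$ and replace $W$ by $W|_{V'}$.
> 2. Return the current space and $\mathbf c$.

> **Algorithm 2: Get-Algebraic-Closure**
>
> **Input:** Generators of $M\le N\le\mathcal A^m$.
>
> **Output:** A basis of the algebraic closure, and vectors extending it to a basis of $N$.
>
> 1. Build $W_T$ from both generating sets. Compute the smallest closed subspaces $U_M$ and $U_N$ containing the respective generators.
> 2. Run Prune on $(W_T|_{U_N})/U_M$, obtaining $V_\infty=U/U_M$ and $\mathbf c$.
> 3. Run Prune on $W_T|_{\overline U}$, obtaining a list $\mathbf b$.
> 4. Return $\mathbf b$ and lifts of $\mathbf c$ to $U_N$.

*Proof of Theorem 1.2.* Lemma 2.2(1), applied to $W_T/U_N$, gives $U_N=N\cap K^T$. The same holds for $M$, so $U_M\le U_N$. By Lemma 2.2(2), the graph in Step 2 presents $N/M$. It is folded because $U_M$ is closed.

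Let $L=U\mathcal A$, which contains $M$. By Lemma 3.1, $L/M$ is the module of a tight graph, and $N/L$ is free on $\mathbf c$. Thus $L\le_*N$. By Lemma 3.2, $L/M$ has no nonzero free quotient, so $M\le_{\rm alg}L$. Hence $L$ is the algebraic closure.

The graph in Step 3 presents $L$. The module of its tight part is a submodule of $\mathcal A^m$, so it vanishes by Lemma 3.2. Therefore $\mathbf b$ is a basis of $L$, and the lifts of $\mathbf c$ extend it to a basis of $N$. All these vectors lie in $K^T$.

The extension is algebraic exactly when $\mathbf c$ is empty. It is free exactly when $L=M$, which by Lemma 2.2(1) means $V_\infty=0$. Since $\mathcal A$ is a domain, $f$ is primitive exactly when $f\ne0$ and $f\mathcal A\le_*N$.

It remains to count operations. All the graphs satisfy $\dim V\le n$ and $\sum_y\dim E_y\le2n$. Each closing step raises a dimension and each pruning step lowers one, so there are $O(n)$ steps. A closing step costs $O(n^2\dim E_y)$ for each letter $y$, hence $O(n^3)$ in total.

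For a pruning step, consider the first-entry map $\sigma:\bigoplus_yE_y\to V$. If $\sigma$ is not onto, any $x$ may be used. Otherwise, $x$ may be used exactly when the projection $\ker\sigma\to E_x$ is not onto. Computing $\ker\sigma$, testing all these projections and restricting the graph cost $O(n^3)$ in total. ∎

## 4 The Bit Complexity over the Rationals

The problem EquSLP asks whether a given straight-line program over $+,-,\times$, starting from $1$, outputs the integer $0$. It lies in $\mathsf{coRP}$ [Sch79], and it is polynomial-time equivalent to arithmetic circuit identity testing [ABKM09].

*Proof of Theorem 1.3.* Run the algorithm of Theorem 1.2, storing each rational number as two straight-line programs, for a numerator and a denominator. Each arithmetic operation adds a bounded number of gates, and each zero test is an instance of EquSLP. This reduces primitivity testing to EquSLP and places it in $\mathsf{BPP}$.

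For the converse, represent each intermediate value of a given program as a difference of two positive integers. This produces, in polynomial time, a program
$$a_0=1,\qquad a_k=a_i+a_j\ \text{ or }\ a_k=a_ia_j\qquad(i,j<k\le l),$$
and indices $s\ne t$, such that the original output is zero if and only if $a_s=a_t$. All the $a_k$ are positive.

The elements $z_k=x_2^{-k}x_1x_2^k$, for $0\le k\le l$, freely generate a subgroup $H$. Let $I\le\mathbb Q[F]$ be the right ideal generated by $z_0-1$ and by one element for each gate, namely $z_k-z_i-z_j$ or $z_k-z_iz_j$. The identity
$$z_iz_j-a_ia_j=(z_i-a_i)z_j+(z_j-a_j)a_i$$
and induction on $k$ show that $I$ is also generated by the elements $z_k-a_k$.

These elements form a basis of $I$. Indeed, the $z_k-1$ are a basis of the augmentation ideal of $\mathbb Q[H]$, the map $z_k\mapsto a_k^{-1}z_k$ is an automorphism of $\mathbb Q[H]$, and $\mathbb Q[F]$ is a free left $\mathbb Q[H]$-module.

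Put $f=z_s-z_t$ and $N=I+f\,\mathbb Q[F]$. If $a_s=a_t$, then $N=I$ and $f=(z_s-a_s)-(z_t-a_t)$ is primitive in $N$. Otherwise $N$ contains the nonzero scalar $a_s-a_t$, so $N=\mathbb Q[F]$. In this case $f$ is not primitive, because it has augmentation zero and does not generate $N$. ∎

## 5 Algorithms for Surface Group Algebras

Now let $G=\langle x_1,\dots,x_r\mid w\rangle$, where $r\ge3$ and $w$ is $[x_1,x_2]\cdots[x_{r-1},x_r]$ or $x_1^2\cdots x_r^2$. Write $w=w_1\cdots w_\ell$, with $\ell=2r\ge6$. The Cayley complex is a tiling of the plane by $\ell$-gons, with $\ell$ of them at each vertex.

### 5.1 Saturated Graphs

A *path* along a word $y_1\cdots y_k$ is a sequence $(v_0,\dots,v_k)$ with $(v_{i-1},v_i)\in E_{y_i}$ for all $i$. A *face* is a path along $w$ with $v_\ell=v_0$. The faces form a vector space $\Phi$. Placing a face around a 2-cell defines a map
$$\partial_2:\Phi\otimes\mathcal A\to C_1,\qquad (v_i)\otimes\gamma\mapsto\sum_{i=1}^{\ell}(v_{i-1},v_i)\otimes w_{i+1}\cdots w_\ell\gamma,$$
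with $\partial\partial_2=0$. A folded graph is *saturated* if every path along $\ell-2$ cyclically consecutive letters of $w$ is the corresponding part of a face.

We need the following form of Greendlinger's lemma.

**Lemma 5.1.** *Let $D$ be a finite, connected, simply connected subcomplex of the tiling, properly containing a vertex $o$. Then either $D$ has a vertex of degree one other than $o$, or some 2-cell of $D$ has $\ell-3$ consecutive vertices that have degree two in $D$ and are different from $o$.*

*Proof.* Suppose the first alternative fails. Choose a block of the 1-skeleton farthest from $o$, and let $o'$ be its vertex nearest to $o$. This block is not an edge, so it is the 1-skeleton of a disc $B\subseteq D$. Every vertex of $B$ other than $o'$ has the same degree in $B$ as in $D$. If $B$ is a single 2-cell, we are done.

Otherwise, call a vertex of degree two in $B$ a *tip*, and let $c(u)$ be the number of 2-cells of $B$ at a vertex $u$. Euler's formula gives
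$$\sum_{u}\Big(2-\deg u+\frac{c(u)}2\Big)+\sum_{\text{2-cells}}\Big(2-\frac\ell2\Big)=2.$$
A tip contributes $1/2$, and every other vertex contributes at most $0$. Assign the contribution of each tip to its unique 2-cell. Each 2-cell shares an edge with another, so it has at most $\ell-2$ tips and its total is at most $1$. Hence at least two 2-cells have positive total, that is, at least $\ell-3$ tips. One of them does not have $o'$ as a tip.

On this 2-cell, a vertex lying between two tips is itself a tip, because both adjacent sides lie on the boundary circle of $B$. The non-tips therefore come in runs of length at least two. There are at most three non-tips, so the tips are consecutive. ∎

**Proposition 5.2.** *If $W$ is saturated, then $V$ embeds in $X(W)$, and*
$$0\to\Phi\otimes\mathcal A\xrightarrow{\ \partial_2\ }C_1\xrightarrow{\ \partial\ }C_0\to X(W)\to0$$
*is exact.*

*Proof.* We show that $\partial z\in V\otimes1$ implies $z\in\operatorname{im}\partial_2$. This gives both the embedding and exactness at $C_1$. Choose a finite, connected, simply connected complex $D$ containing $1$ and the support of $z$, and induct on its number of cells. If $D=\{1\}$, then $z=0$. Otherwise apply Lemma 5.1 with $o=1$.

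At a vertex of degree one, the edge carries zero, as in Lemma 2.2. Delete that vertex and edge.

In the other case, the $\ell-3$ vertices form the interior of an arc of $\ell-2$ edges on a 2-cell. Since $\partial z$ vanishes at these vertices, the entries of $z$ along the arc form a path. By saturation, this path is part of a face. Subtract that face, placed around the 2-cell. Now $z$ vanishes on the arc. Deleting the 2-cell and the interior of the arc collapses $D$ to a smaller complex, and the induction applies.

Finally, a nonzero element of $\Phi\otimes\mathcal A$ has a 2-cell in its support with a side shared by no other 2-cell of the support. In a folded graph, every side of a nonzero face is nonzero. Hence $\partial_2$ is injective. ∎

Suppose $W$ is folded but not saturated. Linear algebra finds a cyclic conjugate $y_1\cdots y_\ell$ of $w$ and a path $(v_0,\dots,v_{\ell-2})$ along $y_1\cdots y_{\ell-2}$ that is not part of a face. A *Dehn move* adjoins a new basis vector $u$ to $V$, together with the edges
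$$(v_{\ell-2},u)\in E_{y_{\ell-1}},\qquad (u,v_0)\in E_{y_\ell}$$
and their reverses. This does not change the module: the first new relation defines $u$, and the second follows from $w=1$.

**Proposition 5.3.** *A linear graph with $\dim V+\sum_y\dim E_y=O(n)$ becomes saturated after $O(n)$ folds and Dehn moves. All the intermediate graphs satisfy the same bound.*

*Proof.* Let $\Phi_i\le E_{w_i}$ be the space of $i$-th sides of faces, and define the *perimeter*
$$p(W)=\sum_{i=1}^{\ell}\dim(E_{w_i}/\Phi_i).$$
Each generator occurs twice in $w$, up to sign, so initially $p(W)=O(n)$. A fold maps edge spaces onto edge spaces and faces to faces. Hence it does not increase $p$.

A Dehn move increases $\sum_i\dim E_{w_i}$ by $4$. No side of the new face belongs to the corresponding old space $\Phi_i$. This is clear for the two new edges. If one of the other sides did, foldedness would force an old face to agree with the whole path, contrary to its choice. Thus $\sum_i\dim\Phi_i$ increases by at least $\ell$, and $p$ drops by at least $\ell-4\ge2$.

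There are therefore $O(n)$ Dehn moves. Each raises $\dim V$ by one, and each fold lowers it by one, so there are also $O(n)$ folds. ∎

### 5.2 Images and Kernels

Let $B$ be an explicitly written matrix, and $v$ a vector. Form $W_T$ from $v$ and the columns of $B$. For each column $c$, add the edge $(0,c)$ to $E_{x_1}$. The resulting graph $W_B$ presents $\operatorname{coker}B$. Saturate it, keeping track of $v$. By Proposition 5.2, $v\in\operatorname{im}B$ if and only if $v$ becomes the zero vector. This decides membership.

To compute kernels, we transport the last map of Proposition 5.2 back through the moves.

**Lemma 5.4.** *Let $d:F_1\to F_0$ and $d':F_1'\to F_0'$ be homomorphisms. Suppose that $f_i:F_i\to F_i'$, $g_i:F_i'\to F_i$ and $h:F_0\to F_1$ satisfy*
$$d'f_1=f_0d,\qquad dg_1=g_0d',\qquad dh=1-g_0f_0.$$
*Then $\ker d=g_1(\ker d')+\operatorname{im}(1-g_1f_1-hd)$.*

*Proof.* The three identities show that $d$ annihilates both summands. If $dz=0$, then $f_1z\in\ker d'$ and $z=g_1f_1z+(1-g_1f_1-hd)z$. ∎

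At each of our steps, such maps can be written explicitly with polynomial size.

- *From $B$ to $W_B$.* Let $f_0$ send $e_i$ to the root $e_i\in T$, let $g_0$ be evaluation in $\mathcal A^m$, and let $h=0$. Choose among the columns of $B$ a basis $(c_j)$ of their span in $K^T$. The map $g_1$ kills the edges of $T$ and sends $(0,c_j)$ to minus the basis vector indexing that column. The map $f_1$ sends the basis vector indexing a column $c$ to $-(0,c)$ plus the linear combination of paths in $T$ that spells the terms of $c$.

- *A fold by $b$.* The offending edge gives a chain $\eta$ with $\partial\eta=b\otimes1$. Let the $f_i$ be the quotient maps, and let $g_0$ come from a linear section of $V\to V/Kb$. For $v\in V$, put $h(v)=\lambda\eta$, where $v-g_0f_0v=\lambda b$. For a linear choice of lifts $e$ of the edges $e'$, put $g_1(e')=e-h\partial e$.

- *A Dehn move.* Let the $f_i$ be the inclusions, and let $h=0$. The $g_i$ fix the old vectors and edges, and $g_0(u)=v_{\ell-2}\otimes y_{\ell-1}$. The map $g_1$ kills the first new edge and sends the second to $-\sum_{i\le\ell-2}(v_{i-1},v_i)\otimes y_{i+1}\cdots y_\ell$.

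If the columns of $Z'$ generate $\ker d'$, then the columns of
$$\begin{pmatrix}g_1&\ 1-g_1f_1-hd\end{pmatrix}\begin{pmatrix}Z'&0\\0&1\end{pmatrix}$$
generate $\ker d$. Start from $\partial_2$ for the saturated graph and work backwards through the $O(n)$ steps. Each step adds one factor. This gives generators of $\ker B$, in product form, with polynomially many operations.

These procedures also accept input in product form, by Higman's linearization. For $B=B_1\cdots B_k$, consider the explicit matrix
$$\widetilde B(z_1,\dots,z_k)=(B_1z_1,\ z_1-B_2z_2,\ \dots,\ z_{k-1}-B_kz_k).$$
Then $\ker B$ is the projection of $\ker\widetilde B$ to the last block, and $v\in\operatorname{im}B$ if and only if $(v,0,\dots,0)\in\operatorname{im}\widetilde B$.

Block matrices whose blocks are in product form can also be put in product form, by padding with identity factors. So we can test $\operatorname{im}C\subseteq\operatorname{im}B$ when both are in product form. For each standard basis vector $e$, we test whether $(0,e)$ lies in the image of $\left(\begin{smallmatrix}B&-C\\0&1\end{smallmatrix}\right)$.

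*Proof of Theorem 1.4.* Let the columns of $B$ and $C$ generate $M$ and $N$, respectively. Part (1) was proved above. The kernel of $B$ gives a presentation of $M$. Let $Z_B$ and $Z_C$ be the two row blocks of a matrix whose columns generate $\ker\begin{pmatrix}B&C\end{pmatrix}$. Then the columns of $BZ_B$ generate $M\cap N$, which proves (2). If $M\le N$, then $N/M\cong\operatorname{coker}Z_C$.

Write $R^*$ for the transpose of a matrix $R$ with all group elements inverted. This operation preserves product form and converts left kernels into right kernels. Given $X=\operatorname{coker}R$, compute $Z_1,Z_2$ with $\operatorname{im}Z_1=\ker R$ and $\operatorname{im}Z_2=\ker Z_1$. Then
$$\operatorname{Ext}^1(X,\mathcal A)=0\iff\ker Z_1^*\subseteq\operatorname{im}R^*,\qquad \operatorname{Ext}^2(X,\mathcal A)=0\iff\ker Z_2^*\subseteq\operatorname{im}Z_1^*.$$
Both conditions can be tested.

By Propositions 5.2 and 5.3, $X$ has a resolution of length at most two by finitely generated free modules. If $\operatorname{Ext}^2(X,\mathcal A)=0$, its last map splits. If also $\operatorname{Ext}^1(X,\mathcal A)=0$, the whole resolution splits and $X$ is stably free. Conversely, both groups vanish when $X$ is projective. Applying this to $M$ and to $N/M$ proves (3) and the projectivity assertion in (4).

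For the closure, compute $Y$ with $\operatorname{im}Y=\ker Z_C^*$. The rows of $Y^*$ generate $\operatorname{Hom}(N/M,\mathcal A)$, so the closure is $C(\ker Y^*)$. Each of these tasks uses a bounded number of kernel computations and containment tests, so the total cost is polynomial.

Finally, suppose $K$ is computable and $M$ is free. Enumerate finite tuples in $\mathcal A^m$ until one generates $M$ and has zero kernel. ∎

## 6 Stably Free Modules That Are Not Free

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$, and let $G=\pi_1\Sigma$. The Bolza surface has genus two and systole $2\operatorname{arccosh}(1+\sqrt2)>3$ [Jen84]. Its covers of degree $g-1$ give $\Sigma$ a hyperbolic metric of systole greater than $3$. Let $G$ act on the hyperbolic plane $\mathbb H$ on the right, by deck transformations. Distinct points of an orbit are then more than $3$ apart.

**Definition 6.1.** A *configuration* consists of an orbit $O\subset\mathbb H$, whose points are called *punctures*, and a $G$-equivariant local system $\mathcal V$ of finite-dimensional $K$-vector spaces on $Y=\mathbb H\setminus O$. We require that the fixed space of the monodromy around each puncture be a hyperplane.

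The module $P$ of the configuration is the quotient of $H_1(Y;\mathcal V)$ by the classes of small circles around punctures, with coefficients fixed by the monodromy. A linear functional $f:P\to K$ is *compactly supported* if it vanishes on all cycles lying outside some compact set.

**Proposition 6.2.** *Let $0\ne\alpha\in P$, and let $f\ne0$ be compactly supported. Then $f(\alpha\gamma)\ne0$ for some $\gamma\in G$.*

The idea is to translate $\alpha$ so that it touches the support of $f$ at a single puncture. If no translate does so, then moving the punctures will shrink $\alpha$.

### 6.1 Stars

Call $c\in\mathbb H$ *generic* if it lies on no geodesic through two punctures. Generic points are dense. For a finite set $\Lambda\subset O$, define the *star*
$$\operatorname{St}(c,\Lambda)=\{c\}\cup\bigcup_{q\in\Lambda}[c,q].$$
The *lasso* $\lambda_q$ runs from $c$ along $[c,q]$, goes once around a small circle about $q$, and returns.

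An open ball centred at a generic $c$, with its punctures removed, is homotopy equivalent to the wedge of the lassos of these punctures. So a class $\alpha\in P$ represented in the ball has a representative
$$\sum_{q\in\Lambda}\lambda_q\otimes v_q,\tag{6.1}$$
with $\Lambda$ inside the ball. We may assume that no $v_q$ is fixed by the monodromy of $\lambda_q$, since such a term is itself a cycle and vanishes in $P$. A single remaining term is not a cycle. Hence $\alpha\ne0$ forces $|\Lambda|\ge2$, and the radius of the ball exceeds $3/2$.

**Lemma 6.3.** *Let $c$ be generic and $0<\delta\le1/100$. Suppose that $\Lambda$ lies within distance $R$ of $c$, and that $q\in\Lambda$ satisfies $d(c,q)\ge R-2\delta$. Then $\operatorname{St}(c,\Lambda)$ lies in a cone with apex $q$, axis pointing to $c$, and half-angle less than $\pi/6$.*

*Proof.* Let $q_1\in\Lambda\setminus\{q\}$. Put $s=d(c,q)$ and $t=d(q,q_1)>3$, and let $\theta$ be the angle at $q$ between $c$ and $q_1$. Since $\cosh R\le e^{2\delta}\cosh s$, the law of cosines gives
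$$\cos\theta\ge\frac{\cosh s\cosh t-\cosh R}{\sinh s\sinh t}\ge\frac{\cosh t-e^{2\delta}}{\sinh t}>1-\frac{1.03}{\sinh3}>\cos\frac\pi6 .$$
The cone is convex and contains $c$ and $\Lambda$, so it contains the star. ∎

**Lemma 6.4.** *Let $f\ne0$ be compactly supported, and let $c'$ be generic. There are a finite set $\Lambda'\subset O$ and a point $q'\in\Lambda'$ farthest from $c'$ with the following property. If a cycle $z$ avoids $\operatorname{St}(c',\Lambda'\setminus\{q'\})$, then $f(z)\ne0$ exactly when the intersection of $z$ with the segment $(c',q')$, regarded as a section of $\mathcal V$ over this segment, is not fixed by the monodromy around $q'$.*

*Proof.* Number the punctures $q_1,q_2,\dots$ by nondecreasing distance from $c'$, and let $Y_j=Y\setminus\operatorname{St}(c',\{q_1,\dots,q_j\})$. Every cycle can be moved off $c'$, so $f$ does not vanish on $H_1(Y_0;\mathcal V)$. If $q_1,\dots,q_j$ are exactly the punctures in a closed ball about $c'$, then cycles in $Y_j$ can be pushed radially out of that ball. So $f$ vanishes on $H_1(Y_j;\mathcal V)$ for some $j$.

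Take the least such $j$, and put $q'=q_j$ and $\Lambda'=\{q_1,\dots,q_j\}$. The surface $Y_j$ is obtained from $Y_{j-1}$ by removing the properly embedded arc $\sigma=(c',q')$. Hence there is an exact sequence
$$H_1(Y_j;\mathcal V)\to H_1(Y_{j-1};\mathcal V)\xrightarrow{\ i\ }\mathcal V_\sigma,$$
where $i$ is intersection with $\sigma$. Thus $f=\phi\circ i$ on the middle term, for a nonzero functional $\phi$ on $\operatorname{im}i$. Small circles around $q'$ show that the fixed hyperplane lies in $\operatorname{im}i$ and is killed by $\phi$. It is therefore exactly the kernel of $\phi$. ∎

### 6.2 Pushing the Punctures

*Proof of Proposition 6.2.* Suppose the proposition fails. Let $\rho$ be the infimum, over all configurations and all counterexamples $(\alpha,f)$, of the radii of balls containing a cycle that represents $\alpha$. Let $\delta\le1/100$ be a positive absolute constant, specified in Step 2.

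Choose a counterexample in which $\alpha$ is represented in a ball with generic centre $c$ and radius $R<\rho+\delta/5$. Write $\alpha$ as in (6.1). Call $q\in\Lambda$ *outer* if $d(c,q)\ge R-2\delta$. Take $c',\Lambda',q'$ from Lemma 6.4. Translate by $G$ the unit vector at $q'$ pointing to $c'$. This gives a unit vector $\xi_q$ at each puncture $q$.

*Step 1: at every outer $q$, the angle between $\xi_q$ and the direction of $c$ is less than $\pi/3$.*

Suppose not, and choose $\gamma$ with $q\gamma=q'$. By Lemma 6.3, the stars $\operatorname{St}(c,\Lambda)\gamma$ and $\operatorname{St}(c',\Lambda')$ lie in cones that meet only at their common apex $q'$. Draw the lassos with sufficiently small circles. Then the translated cycle (6.1) avoids $\operatorname{St}(c',\Lambda'\setminus\{q'\})$, and it crosses $(c',q')$ exactly once, on the circle around $q'$. Its coefficient there is a parallel transport of $v_q$, so it is not fixed by the monodromy. Lemma 6.4 gives $f(\alpha\gamma)\ne0$, a contradiction.

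*Step 2: the radius can be decreased.*

Fix once and for all a smooth vector field of length at most $1$, supported in a hyperbolic disc of radius $1$, and of length $1$ at the centre. Place a copy of it around each puncture, equivariantly, with value $\xi_q$ at $q$. The supports are disjoint. Let $h$ be the time-$\delta$ flow of the resulting field. It commutes with $G$ and moves each point by at most $\delta$.

By Step 1, the derivative of $d(c,\cdot)$ along the field is less than $-1/2$ at each outer puncture. These punctures are at distance more than $1$ from $c$, and the Hessian of $d(c,\cdot)$ is uniformly bounded outside the ball of radius $1/2$. We can therefore choose $\delta$, independently of the counterexample, so that the derivative is at most $-1/4$ within distance $3\delta$ of every outer puncture.

Let $x\in\operatorname{St}(c,\Lambda)$. If $d(c,x)<R-2\delta$, then $d(c,hx)<R-\delta$. Otherwise $x$ is within $2\delta$ of an outer puncture, and $d(c,hx)\le R-\delta/4$. Hence, for small enough circles, $h$ carries the cycle (6.1) into a ball of radius $R-\delta/5<\rho$.

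Transporting $O$, $\mathcal V$, $\alpha$ and $f$ by the equivariant homeomorphism $h$ gives another counterexample. This contradicts the definition of $\rho$. ∎

### 6.3 Proof of Theorem 1.5

The fundamental group of $\Sigma$ minus a point is free on $x_1,\dots,x_{2g}$, with boundary word $w=[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$. Let $\mathrm e_{ij}$ denote the $d\times d$ matrix units. Represent this free group on $K^d$ by
$$x_1\mapsto I+\mathrm e_{12},\qquad x_2\mapsto I+\mathrm e_{23},\qquad x_3\mapsto\text{the cyclic shift of coordinates},$$
and send the other generators to $I$. Then $w\mapsto I+\mathrm e_{13}$, which fixes exactly a hyperplane. Pulling back to $\mathbb H$ gives a configuration. Let $P$ be its module.

The matrix $\mathrm e_{12}$ and the cyclic shift generate the full matrix algebra, so the representation and its dual are irreducible. The group $\pi_1Y$ is the normal closure of $w$, and it acts nontrivially. Its coinvariants therefore vanish in both representations:
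$$H_0(Y;\mathcal V)=H_0(Y;\mathcal V^*)=0.\tag{6.2}$$

*The module $P$ is stably free.* Embed the Cayley graph in $\mathbb H$ with one puncture in each 2-cell. Then $Y$ deformation retracts equivariantly onto this graph. Its cellular chain complex with coefficients in $\mathcal V$ has the form
$$C=\mathcal A^{2gd}\longrightarrow\mathcal A^d.$$
This map is onto by (6.2). Its kernel $H_1(Y;\mathcal V)$ is thus a stably free direct summand of $C$, of rank $(2g-1)d$.

The boundaries of 2-cells, with fixed coefficients, define a map $j:\mathcal A^{d-1}\to H_1(Y;\mathcal V)$ with cokernel $P$. We claim that $j$ is split injective as a map into $C$. It suffices to show that the cokernel $Q$ of its dual is zero.

Taking the coefficient of $1$ identifies $\operatorname{Hom}(C,\mathcal A)$ with the finitely supported 1-cochains. Likewise, it identifies the dual of $\mathcal A^{d-1}$ with the direct sum, over the punctures, of the duals of the fixed hyperplanes. For a point $y$ of a punctured 2-cell, restricting covectors to the fixed hyperplane of that cell gives a map $\mathcal V_y^*\to Q$. These maps are invariant under parallel transport within the cell. The maps of two adjacent cells agree on their common edge, because their difference comes from a cochain supported on that edge. Together they therefore factor through $H_0(Y;\mathcal V^*)=0$. Their images span $Q$, so $Q=0$.

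Thus $P$ is stably free of rank $(2g-1)d-(d-1)=(2g-2)d+1$.

*Nonzero homomorphisms $P\to\mathcal A$ are injective.* Let $\beta:P\to\mathcal A$ be nonzero, and let $f(\alpha)$ be the coefficient of $1$ in $\beta(\alpha)$. Then
$$\beta(\alpha)=\sum_{\gamma\in G}f(\alpha\gamma^{-1})\,\gamma,$$
so $f\ne0$. The composite $H_1(Y;\mathcal V)\to P\to\mathcal A$ extends to $C$. Hence $f$ is given by a finitely supported cochain. The retraction onto the Cayley graph moves points a bounded distance, so $f$ is compactly supported. Proposition 6.2 now gives $\beta(\alpha)\ne0$ for every $\alpha\ne0$.

Every nonzero projective module has a nonzero homomorphism to $\mathcal A$. Therefore $P$ is isomorphic to a right ideal. If $P$ were a direct sum of two nonzero modules, a nonzero homomorphism from one summand, extended by zero, would fail to be injective. So $P$ is indecomposable. Its rank $\dim_K(P\otimes_{\mathcal A}K)$ exceeds one, so it is not free. ∎

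**Corollary 6.5.** *For $G$ as in Theorem 1.5, some free $K[G]$-module of finite rank contains a nonzero element that generates a direct summand but is not primitive.*

*Proof.* Take the least $k$ such that $P\oplus\mathcal A^k$ is free. Then $k\ge1$. A basis vector of $\mathcal A^k$ generates a direct summand, with quotient $P\oplus\mathcal A^{k-1}$. This quotient is not free, so the vector is not primitive. ∎

## 7 Further Questions

1. **Freeness over surface group algebras.** Is there an algorithm that decides whether a finitely presented stably free $K[G]$-module is free? By Theorem 1.4, this is all that remains of Question 2 in [SEP25, Sec. 9]. By Theorem 1.5, the problem has both positive and negative instances.

2. **Classification.** For an orientable surface of genus at least two, does every non-free finitely generated projective $K[G]$-module arise from a configuration as in Definition 6.1, with irreducible monodromy? Over a computable field, a positive answer would settle the first question for these surfaces. One could search in parallel for a basis and for an isomorphism with such a module.
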